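# The phases of Bernoulli percolation on hyperbolic reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the non-uniqueness phase of Bernoulli bond percolation on the standard Cayley graph of the reflection group of a finite-sided Coxeter polyhedron in $\mathbb H^d$, or of a word-hyperbolic Coxeter group. For all but finitely many values of $p$:

- minus the logarithm of the connection probability is comparable to the word distance in which the cosets of an almost malnormal family of standard parabolic subgroups are collapsed;
- in the word-hyperbolic case these subgroups are one-ended, and an end of a cluster can have more than one boundary point only inside the limit set of such a coset.

For compact Coxeter simplices and for the right-angled dodecahedron no such subgroup appears below $p_u$. On these tilings, for every $p<p_u$, connection probabilities decay exponentially and all ends of clusters have one-point boundaries. The main tool is a reflection inequality for percolation.

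## 1. Introduction

In Bernoulli bond percolation on a Cayley graph $G$, edges are open independently with probability $p$, and the open components are called *clusters*. Let $\tau_p(x,y)$ be the probability that $x$ and $y$ lie in one cluster. Infinite clusters appear at $p_c$, and the infinite cluster becomes unique at $p_u$.

Benjamini and Schramm [BS96] conjectured that $p_c<p_u$ on non-amenable graphs. Czajkowski [Cz13] proved this for large classes of reflection groups in $\mathbb H^3$. Hutchcroft [Hu19] proved it for all non-amenable Gromov hyperbolic quasi-transitive graphs, and the bond conjecture was recently proved in general [OAI]. The last two proofs show that $\tau_p$ is bounded on $\ell^2$, and so decays exponentially [Hu20], for $p$ slightly above $p_c$.

Much less is known about the rest of the interval $(p_c,p_u)$. In the hyperbolic plane one can use duality [BS01, La]. For products of a tree with an amenable Cayley graph, the $\ell^2$ condition holds up to $p_u$ [HP2]. In general, Lyons and Schramm [LS] showed that non-uniqueness forces $\inf\tau_p=0$, and that $\tau_p$ need not tend to $0$. Czajkowski [Cz18] asked whether natural tilings of $\mathbb H^d$, $d\ge3$, have a further transition between $p_c$ and $p_u$, at which clusters acquire ends with more than one boundary point.

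In this paper we determine what all such transitions look like for reflection groups. Let $(W,S)$ be a Coxeter system with $S$ finite and $W$ infinite. Assume that $W$ is either the reflection group of a finite-sided Coxeter polyhedron in $\mathbb H^d$, with its standard generators, or is word-hyperbolic. Let $G$ be its Cayley graph, and write $W_T=\langle T\rangle$ for $T\subseteq S$.

**Definition 1.1.** For $T\subseteq S$ with $W_T$ infinite, put
$$p_T=\inf\Big\{p:\ \inf_{w\in W_T}\tau_p(1,w)>0\Big\}.$$
Call $p\in(0,1)$ *regular* if it is none of these finitely many numbers. Let $\mathcal T_p$ be the family of maximal sets $T$ with $p_T<p$. Let $d_p(x,y)$ be the least number of factors needed to write $x^{-1}y$ as a product of elements of $S\cup\bigcup_{T\in\mathcal T_p}W_T$.

Thresholds relative to a subgroup were studied by Hutchcroft and Pan [HP1]. By [LS] we have $p_S=p_u$. If $\mathcal T_p$ is empty, then $d_p$ is the graph distance $d$.

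**Theorem 1.2.** *For every regular $p$ there are $c,C>0$ such that*
$$e^{-C\,d_p(x,y)}\le\tau_p(x,y)\le Ce^{-c\,d_p(x,y)}\qquad\text{for all }x,y\in W.$$
*The family $\mathcal T_p$ is almost malnormal: if $T,T'\in\mathcal T_p$ and $wW_Tw^{-1}\cap W_{T'}$ is infinite, then $T=T'$ and $w\in W_T$.*

**Definition 1.3.** Let $W$ be word-hyperbolic, and let $B_R$ be the ball of radius $R$ about $1$. An *end* of a cluster $K$ is a decreasing sequence $(K_R)$, where $K_R$ is an infinite component of $K\setminus B_R$. Its *boundary* is the intersection of the limit sets of the $K_R$ in $\partial W$.

Let $p_{1/2}$ be the supremum of those $p<1$ for which a.s. every end of every cluster has a one-point boundary. Let $p_{\exp}$ be the supremum of those $p$ for which $\tau_p$ decays exponentially in $d$.

**Theorem 1.4.** *Let $W$ be word-hyperbolic and $p$ regular.*

1. *$W_T$ is one-ended for every $T\in\mathcal T_p$.*
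2. *A.s. the boundary of every end of every cluster is a point or lies in the limit set of a coset $wW_T$, $T\in\mathcal T_p$. Each of these limit sets is a.s. the boundary of some end.*

*Moreover, $p_{1/2}=p_{\exp}=\min_Tp_T$.*

**Theorem 1.5.** *Let $W$ be the reflection group of a compact Coxeter simplex in $\mathbb H^d$, or of the right-angled regular dodecahedron in $\mathbb H^3$. Then $p_{1/2}=p_{\exp}=p_u$.*

So the additional transition asked about in [Cz18] does not occur on these tilings. On any other compact Coxeter polyhedron, it can occur only through a one-ended, almost malnormal, proper standard parabolic subgroup.

The three theorems are proved in sections 5, 6 and 7, using the tools of section 4 and the appendix. The idea is as follows. If $\tau_p$ does not tend to $0$, a weak limit singles out a distinguished cluster. The reflection inequality shows that this cluster is nearly invariant under far-away reflections along a geodesic ray. We then upgrade this to exact invariance under a parabolic subgroup.

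## 2. Preliminaries

Give the edges independent uniform labels $U_e\in[0,1]$, and call $e$ *$p$-open* if $U_e<p$. All parameters lie in $(0,1)$. Write $K^p(v)$ for the cluster of $v$, dropping $p$ when it is clear, and $\mathbb P_p$ when an event refers to $p$-open edges.

Let $\mathcal G_p$ be generated by the variables $\min(U_e,p)$. For $q<p$, given $\mathcal G_q$, the $q$-closed edges are $p$-open independently with probability $(p-q)/(1-q)$.

A bounded random variable is *increasing* if, a.s., it does not decrease when one label is resampled and comes out smaller. This property passes to weak limits in $L^2$.

Fix finite $\sigma$-fields $\mathcal H_1\subseteq\mathcal H_2\subseteq\cdots$ that together generate all the labels, each obtained by cutting the ranges of finitely many labels into intervals. Harris's inequality says that increasing variables are positively correlated. It also holds given $\mathcal H_k$, since the labels remain independent. For this, the BK inequality and Russo's formula, see [Gr, Ch. 2].

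The action of $W$ on the labels is *mixing*: $\mathbb P(E\cap w_nF)\to\mathbb P(E)\mathbb P(F)$ whenever $w_n\to\infty$.

## 3. Description of the group and the graph

Write $|w|=d(1,w)$. We use the following standard facts; see [Da, BjB] for the first three.

**(C1)** A reflection $t$, that is, a conjugate of a generator, splits $W$ into two *sides* and exchanges them. The edges between the sides form the *wall* of $t$, and each has the form $\{w,tw\}$. A geodesic crosses each wall at most once.

**(C2)** The cosets $wW_T$ are convex. Every $x$ can be written as $\pi(x)x'$, with $\pi(x)\in W_T$ and $x'$ the shortest element of $W_Tx$. Then $|hx'|=|h|+|x'|$ for $h\in W_T$, and symmetrically for the cosets $xW_T$. Adjacent vertices have equal or adjacent images under $\pi$.

**(C3)** If $z$ lies on a geodesic from $x$ to $y$, then every word for $x^{-1}y$ contains subwords (not necessarily consecutive) representing $x^{-1}z$ and $z^{-1}y$. Hence $d_p(x,z),d_p(z,y)\le d_p(x,y)$.

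**(C4)** If $W_T$ is infinite and irreducible, and $\mathbf c$ is a word using each letter of $T$ once, then all powers of $\mathbf c$ are reduced words [Sp].

**(C5)** Every infinite amenable subgroup of $W$ is virtually abelian and lies in a unique maximal amenable subgroup, namely the stabiliser of its limit set. This is the classification of elementary subgroups of Kleinian and hyperbolic groups.

## 4. Selectors and reflections

### 4.1. Selectors

**Definition 4.1.** A *$p$-selector* is a $\mathcal G_p$-measurable random set $\alpha$ that is a.s. a $p$-open cluster, and for which every $\mathbf 1(v\in\alpha)$ is increasing.

For example, $K^p(v)$ is a selector. The group acts on selectors by $(w\alpha)(U)=w\,\alpha(w^{-1}U)$. If $\alpha$ is a $q$-selector and $p\ge q$, the $p$-open cluster $\alpha^p$ containing $\alpha$ is a $p$-selector. For two $p$-selectors the event $\{\alpha=\beta\}$ is increasing, and it has positive probability by Harris's inequality.

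**Lemma 4.2.** *Every sequence of $p$-selectors has a subsequence $(\alpha_n)$ for which there are a constant $\theta\in[0,1]$ and a $p$-selector $\alpha$ such that*
$$\mathbf 1(\beta=\alpha_n)\to\theta\,\mathbf 1(\beta=\alpha)\quad\text{weakly in }L^2,\text{ for every $p$-selector }\beta .$$

We then write $\alpha_n\to\theta\alpha$.

*Proof.* Pass to a subsequence along which each $f_v^n=\mathbf 1(v\in\alpha_n)$ converges weakly to some $f_v$. The $f_v$ are increasing and $\mathcal G_p$-measurable, and $f_u=f_v$ on $\{u\leftrightarrow v\}$. By Harris's inequality,
$$\mathbb E[f^n_u\mid\mathcal H_k]\;\mathbb E[f^n_v\mid\mathcal H_k]\le\mathbb P(u\leftrightarrow v\mid\mathcal H_k).$$
Letting $n\to\infty$ and then $k\to\infty$ gives $f_uf_v\le\mathbf 1(u\leftrightarrow v)$. So $v\mapsto f_v$ equals $\Theta:=\sup_vf_v$ on one cluster and vanishes elsewhere.

We show that $\Theta$ is constant. Let $U'$ arise from $U$ by resampling the label of an edge $ab$, and work on the event that the label decreases. Then $\Theta(U)\le\Theta(U')$ and $\alpha_n(U)\subseteq\alpha_n(U')$. If $v\in\alpha_n(U')$, then $\alpha_n(U)$ is the $U$-cluster of $v$, of $a$ or of $b$. Therefore
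$$f^n_v(U')\le\sum_wf^n_w(U),$$
where $w$ runs over representatives of the distinct $U$-clusters meeting $\{v,a,b\}$, chosen independently of $n$. This inequality passes to the weak limit, where at most one term on the right is non-zero. So $\Theta(U')\le\Theta(U)$. Thus no single label affects $\Theta$, and it is a.s. a constant $\theta$.

If $\theta>0$, let $\alpha=\{v:f_v>0\}$; otherwise take any $\alpha$. This proves the claim for $\beta=K(v)$. For general $\beta$, split according to its first vertex in a fixed enumeration of $W$. ∎

In the same way $\mathbf 1(A\cap\alpha_n\ne\emptyset)\to\theta\mathbf 1(A\cap\alpha\neq\emptyset)$ for every finite set $A$.

**Lemma 4.3.** *Let $y_n\to\infty$ and $K^q(y_n)\to\theta\alpha$ with $\theta>0$.*

1. *For $p\ge q$ and every $p$-selector $\beta$, we have $\mathbb P(y_n\in\beta,\ \beta\ne\alpha^p)\to0$.*
2. *For all $M,N$ there is a set $Y\subseteq\{y_n:n\ge N\}$ of size $M$ with $\mathbb P(Y\cap\alpha=\emptyset)\le(1-\theta/2)^M$.*

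*Proof.* Note that $\mathbf 1(y_n\in\alpha)\to\theta$ weakly. Choosing the points of $Y$ one after another gives (2). Since $\mathbf 1(y_n\in\alpha^p)\ge\mathbf 1(y_n\in\alpha)$, every subsequential limit $\theta'\alpha'$ of $K^p(y_n)$ satisfies $\theta'\mathbf 1(\alpha^p=\alpha')\ge\theta$. So $\alpha'=\alpha^p$, and (1) follows. ∎

**Lemma 4.4.** *Suppose that an infinite subgroup $H$ fixes a $p$-selector $\gamma$.*

1. *$H$ fixes no other $p$-selector. Hence the normaliser of $H$ fixes $\gamma$, and so does every virtually abelian subgroup containing $H$.*
2. *$\inf_{h\in H}\tau_p(1,h)>0$.*
3. *For $w\in W$ and distinct $h_n\in H$, we have $K(h_nw)\to\theta\gamma$ with $\theta>0$. A.s. $\gamma$ contains infinitely many of the $h_nw$.*

*Proof.* (1) If $H$ also fixes $\gamma'$, then $\{\gamma=\gamma'\}$ is $H$-invariant and has positive probability. By mixing it has probability $1$. If $g$ normalises $H$, then $H$ fixes $g\gamma$, so $g\gamma=\gamma$. Let $A\supseteq H$ have a normal abelian subgroup $Z$ of finite index. Applying the previous sentence first to $H\cap Z$ and then to $Z$ shows that $A$ fixes $\gamma$.

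(2) By Harris's inequality, $\tau_p(1,h)\ge\mathbb P(1\in\gamma)^2$.

(3) By mixing, $\mathbf 1(h_nw\in\gamma)$ converges weakly to $\theta=\mathbb P(w\in\gamma)>0$. This gives the second claim, and identifies every subsequential limit in Lemma 4.2 as $\theta\gamma$. ∎

### 4.2. The reflection inequality

The next result is a substitute for the inequality of Messager and Miracle-Solé [MM] for the Ising model. Its price is a small increase of the parameter.

**Proposition 4.5.** *Let $q<p$, and choose $\kappa\in(0,1]$ with $\frac{1-p}{1-q}\le(1-q)^\kappa$. If finite sets $A$ and $Y$ lie on opposite sides of a reflection $t$, then*
$$\mathbb P_p(A\nleftrightarrow tY)\le\mathbb P_q(A\nleftrightarrow Y)^\kappa .$$

*Proof.* Let $V^+\supseteq A$ and $V^-\supseteq Y$ be the two sides. Define:

- $D$, the set of vertices joined to $Y$ by $q$-open paths inside $V^-$;
- $X$, the set of vertices joined to $A\setminus tD$ by $q$-open paths avoiding $D\cup tD$;
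- $N\le\infty$, the number of edges between $X$ and $tD$.

By (C1), every wall edge at $D\cup tD$ joins $D$ to $tD$. So the $N$ edges lie inside $V^+$, and they are not examined when we explore $D$ and then $X$. The edges between $X$ and $D$ lie inside $V^-$ and are $q$-closed. If $A$ misses $tD$ and the $N$ edges are all $q$-closed, then $A\nleftrightarrow Y$. Hence
$$\mathbb P_q(A\nleftrightarrow Y)\ge\mathbb E\big[\mathbf 1(A\cap tD=\emptyset)(1-q)^N\big].$$

Now let $D'$ be the set of vertices joined to $tY$ by $q$-open paths inside $V^+$. Let $X'$ be the set joined to $A\setminus D'$ by $q$-open paths avoiding $D'\cup tD'$. In both explorations, the edges not meeting the symmetric set $D\cup tD$, respectively $D'\cup tD'$, are unexamined after the first stage. So $(D',X')$ has the law of $(tD,X)$.

The edges between $X'$ and $D'$ are $q$-closed. If one of them is $p$-open, or if $A$ meets $D'$, then $A$ is joined to $tY$ at $p$. Hence
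$$\mathbb P_p(A\nleftrightarrow tY)\le\mathbb E\Big[\mathbf 1(A\cap tD=\emptyset)\Big(\tfrac{1-p}{1-q}\Big)^N\Big].$$
Jensen's inequality finishes the proof. ∎

**Proposition 4.6.** *Let $x_n,y_n\to\infty$, with $K^q(x_n)\to\theta_1\alpha$, $K^q(y_n)\to\theta_2\alpha$ and $\theta_1,\theta_2>0$. Let $t_j$ be reflections, not necessarily distinct. Suppose that for each $j$ all but finitely many $y_n$ lie on one side of $t_j$, and that each $x_n$ lies on the opposite side for all large $j$. Then*
$$\mathbb P(t_j\alpha^p=\alpha^p)\to1\qquad\text{for every }p>q .$$

*Proof.* First let a reflection $t$ separate a finite set $A$ from all but finitely many $y_n$. For $Y$ as in Lemma 4.3(2), with $N$ large, Proposition 4.5 gives
$$\mathbb P_p(A\nleftrightarrow tY)\le\big(\mathbb P(A\cap\alpha=\emptyset)+(1-\theta_2/2)^M\big)^\kappa .$$
Apply Lemma 4.3(1) to the sequence $ty_n$ and the selectors $K^p(a)$, $a\in A$. It shows that the probability that $A$ is joined to $tY$ but misses $t\alpha^p$ tends to $0$ as $N\to\infty$. Letting also $M\to\infty$, we get
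$$\mathbb P(A\cap t\alpha^p=\emptyset)\le\mathbb P(A\cap\alpha=\emptyset)^\kappa. \tag{4.1}$$

Consider any subsequence along which $t_j\alpha^p\to\theta\beta$. Take $A\subseteq\{x_n:n\ge N\}$ of size $M$ as in Lemma 4.3(2). For large $j$, (4.1) applies to $t_j$, and so
$$\theta\,\mathbb P(A\cap\beta\ne\emptyset)\ge1-(1-\theta_1/2)^{M\kappa}.$$
By Lemma 4.3(1), $\mathbb P(A\cap\beta\neq\emptyset,\ \beta\ne\alpha^p)\to0$ as $N\to\infty$. Letting $M\to\infty$ gives $\theta\,\mathbb P(\beta=\alpha^p)=1$. This number is the limit of $\mathbb P(t_j\alpha^p=\alpha^p)$ along the subsequence. ∎

### 4.3. From near invariance to invariance

The mass-transport step below is the one behind Schramm's lemma; see [BLPS, Ko].

**Proposition 4.7.** *Let $W_T$ be non-amenable. Suppose that $q$-selectors $\beta_j$ satisfy $\rho_j:=\max_{s\in T}\mathbb P(s\beta_j\ne\beta_j)\to0$. Then $W_T$ fixes a $p$-selector for every $p>q$.*

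*Proof.* Let $(X_L)$ be simple random walk on the Cayley graph of $(W_T,T)$, independent of the labels. By Kesten's theorem its transition operator $P$ has $\ell^2$ norm $\lambda<1$. Harris's inequality gives
$$\tau_q(1,h)\ge\mathbb P(1\in\beta_j)^2(1-\rho_j)^{|h|}\qquad(h\in W_T).$$
Using one $j$ with $1-\rho_j>\lambda$, we find $L$ and $c>0$ with $\mathbb E\,\tau_q(1,X_L)=\lambda^L+4c$.

Now take any $j$ with $L\rho_j\le c$, and write $\beta=\beta_j$. Choose $R$ with $\mathbb P(d(1,\beta)>R)\le c$, and call $g\in W_T$ *marked* if $d(g,g\beta)\le R$. For marked $g,g'$, put $g\sim g'$ if $g\leftrightarrow g'$ at $q$ and the clusters $g\beta$ and $g'\beta$ coincide. This random equivalence relation has a $W_T$-invariant law, and
$$\mathbb P(1\sim X_L)\ge\lambda^L+c .$$
Let $F$ be the class of $1$, empty if $1$ is unmarked. By the mass-transport principle,
$$\mathbb P(1\sim X_L,\ |F|<\infty)=\mathbb E\Big[\frac{\langle\mathbf 1_F,P^L\mathbf 1_F\rangle}{|F|};\ 0<|F|<\infty\Big]\le\lambda^L .$$
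So $F$ is infinite with probability at least $c$.

On that event, infinitely many disjoint paths of length at most $R$ join $K^q(1)$ to $\beta$. Given $\mathcal G_q$, a.s. one of them is $p$-open. Hence $\mathbb P(1\in\beta_j^p)\ge c$ for all large $j$, with $c$ independent of $j$.

Along a subsequence, $\beta_j^p\to\theta\gamma$ with $\theta\ge c$. For $s\in T$ the sequence $s\beta^p_j$ has the same limit, because $\rho_j\to0$. Thus $s\gamma=\gamma$. ∎

## 5. The general case

Call $T$ *active at $p$* if $W_T$ is infinite and fixes a $p$-selector. This property is monotone in $p$. Let $\tilde p_T$ be its threshold, equal to $1$ if $T$ is never active. Lemma 5.3 will show that $\tilde p_T=p_T$.

Fix a component $I$ of $(0,1)\setminus\{\tilde p_T\}_T$. The active sets are the same for all $p\in I$; let $\mathcal T$ be the family of maximal ones. Let $\mathcal Q$ be the family of cosets $wW_T$ with $T\in\mathcal T$. For $Q=wW_T$, let $\gamma_Q^p$ be the translate by $w$ of the $p$-selector fixed by $W_T$. By Lemma 4.4(1), $(\gamma_Q^q)^p=\gamma_Q^p$ for $q<p$ in $I$.

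### 5.1. The distinguished cosets

**Lemma 5.1.** *For $q\in I$, distinct $Q\in\mathcal Q$ have distinct selectors $\gamma^q_Q$. Consequently, the stabiliser of $\gamma^q_{W_T}$ is $W_T$, and $\mathcal T$ is almost malnormal.*

*Proof.* Suppose that $wW_T$ and $W_{T'}$ have the same selector $\gamma$. We may replace $w$ by a shortest element of $W_{T'}wW_T$.

If $w\ne1$, let $s$ be the first letter of a reduced word for $w$. Then $s\notin T'$. By (C2), $|swh|<|wh|$ for all $h\in W_T$, so $s$ separates $W_{T'}$ from $wW_T$. By Lemma 4.4(3), Proposition 4.6 applies with $x_n\in W_{T'}$, $y_n\in wW_T$ and $t_j=s$. So $s$ fixes $\gamma^p$ for $p>q$, contradicting the maximality of $T'$.

Hence $w=1$. Then $T\cup T'$ is active, so $T=T'$. Almost malnormality now follows from Lemma 4.4(1). ∎

### 5.2. Limits of far-away vertices

**Proposition 5.2.** *Let $q<p$ lie in $I$. Let $y_n\to\infty$ and $K^q(y_n)\to\theta\alpha$ with $\theta>0$. Suppose that geodesics from $1$ to $y_n$ converge to a ray $m_j=s_1\cdots s_j$. Then there is $Q\in\mathcal Q$ such that $m_j\in Q$ for all large $j$, and $\alpha^p=\gamma_Q^p$.*

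*Proof.* Fix $r\in(q,p)$. The reflections $t_j=m_jm_{j-1}^{-1}$ are distinct, and $t_j$ separates $1$ from $y_n$ for large $n$. Only finitely many walls separate $1$ from a given vertex. So Proposition 4.6, with $x_n=y_n$, gives
$$\mathbb P(t_j\alpha^r\ne\alpha^r)\to0. \tag{5.1}$$

Choose $k$ larger than the length of every element of every finite $W_T$. Then any $k$ consecutive letters of the ray generate an infinite group. Put $T_j=\{s_{j+1},\dots,s_{j+k+1}\}$, so that $W_{T_j\cap T_{j+1}}$ is infinite. We claim that some $T\in\mathcal T$ contains $s_j$ for all large $j$.

*Case 1: $W_{T_j}$ is amenable for all $j\ge J$.* By (C5), the set $T'=\{s_j:j>J\}$ generates a virtually abelian group. Let $Z$ be a normal free abelian subgroup of $W_{T'}$, of finite index $L$.

Among any $L+1$ consecutive vertices of the ray after $m_J$, two, say $m_i$ and $m_{i'}$ with $i<i'$, satisfy $m_i^{-1}m_{i'}\in Z\setminus\{1\}$. These elements of $Z$ have length at most $L$, and each has finitely many conjugates in $W_{T'}$. So a single element $g\in m_JZm_J^{-1}\setminus\{1\}$ equals
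$$m_{i'}m_i^{-1}=t_{i'}\cdots t_{i+1}$$
for arbitrarily large $i$, with $i'-i\le L$. By (5.1), $g$ fixes $\alpha^r$. By Lemma 4.4(1), so does $m_JW_{T'}m_J^{-1}$. Thus $T'$ is active, and the claim follows.

*Case 2: $W_{T_j}$ is non-amenable for infinitely many $j$.* Put $\beta_j=m_j^{-1}\alpha^r$. Then $\beta_j=s_j\beta_{j-1}$, and $\mathbb P(\beta_j\neq\beta_{j-1})\to0$ by (5.1). It follows that
$$\max_{s\in T_j}\mathbb P(s\beta_j\ne\beta_j)\to0 .$$
Choose $J$ such that $W_{T_J}$ is non-amenable and every set $T_j$ with $j\ge J$ recurs infinitely often. By Proposition 4.7, each of these sets that generates a non-amenable group is active.

Take $T\in\mathcal T$ containing $T_J$, and suppose inductively that $T_j\subseteq T$. The infinite group $W_{T_j\cap T_{j+1}}$ fixes $\gamma^p_{W_T}$. The set $T_{j+1}$ is either active or generates a virtually abelian group. In both cases Lemma 4.4(1) shows that it fixes $\gamma^p_{W_T}$. By Lemma 5.1, $T_{j+1}\subseteq T$. This proves the claim.

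So the ray eventually lies in some $Q\in\mathcal Q$, and $t_jQ=Q$ for large $j$. The event $E=\{\alpha^p=\gamma_Q^p\}$ has positive probability, and $\mathbb P(E\,\triangle\,t_jE)\to0$ by (5.1). Mixing gives $\mathbb P(E)=\mathbb P(E)^2$, so $\mathbb P(E)=1$. ∎

**Lemma 5.3.** *$\tilde p_T=p_T$ whenever $W_T$ is infinite.*

*Proof.* Lemma 4.4(2) gives $p_T\le\tilde p_T$. Conversely, let $q>p_T$ lie in some component $I$. Let $T_0$ be an irreducible component of $T$ generating an infinite group, and let $\mathbf c$ be as in (C4) for $T_0$.

Along a subsequence $K^q(\mathbf c^n)\to\theta\alpha$, with $\theta\ge\inf_n\tau_q(1,\mathbf c^n)>0$. Proposition 5.2, applied to the ray $\mathbf{ccc}\cdots$, shows that $T_0$ is active on $I$. The other letters of $T$ commute with $T_0$, so $T$ is active by Lemma 4.4(1). Thus $\tilde p_T\le q$, and we may let $q\downarrow p_T$. ∎

Hence $\mathcal T=\mathcal T_p$ for $p\in I$. We write $\hat d$ for the common metric $d_p$, $p\in I$.

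### 5.3. Proof of Theorem 1.2

Almost malnormality is Lemma 5.1. The lower bound on $\tau_p$ follows from Lemma 4.4(2) and Harris's inequality.

For the upper bound we first show that $\tau_p(x,y)\to0$ as $\hat d(x,y)\to\infty$. For $p\in I$ put
$$\varepsilon(p)=\lim_{k\to\infty}\ \sup\ \mathbb P(y\in\sigma).$$
Here the supremum is over the selectors $\sigma=K^p(x)$ with $\hat d(x,y)\ge k$, and $\sigma=\gamma_Q^p$ with $\hat d(Q,y)\ge k$. The function $\varepsilon$ is non-decreasing, so it suffices to show that it vanishes at its continuity points.

Let $q$ be such a point, and suppose that $\varepsilon(q)>0$. After translating and passing to a subsequence, we have a fixed selector $\sigma$ and vertices $y_n$ with
$$\hat d(1,y_n)\to\infty,\qquad\mathbb P(y_n\in\sigma)\to\varepsilon(q).$$
Either $\sigma=K^q(1)$, or $\sigma=\gamma^q_{W_T}$ and each $y_n$ is the shortest element of $W_Ty_n$. We may also assume that $K^q(y_n)\to\theta\alpha$, and that geodesics to $y_n$ converge to a ray. Then
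$$\varepsilon(q)=\theta\,\mathbb P(\sigma=\alpha),$$
and in particular $\theta>0$.

For any $p>q$ in $I$, Proposition 5.2 gives $\alpha^p=\gamma_Q^p$, where $Q$ contains a tail of the ray. Therefore $\theta=\lim\mathbb P(y_n\in\alpha)\le\varepsilon(p)$. Letting $p\downarrow q$ gives $\theta\le\varepsilon(q)$. Hence $\sigma=\alpha$ a.s., and $\sigma^p=\gamma_Q^p$.

This is impossible if $\sigma=K^q(1)$, because $\gamma_Q^p$ is a.s. infinite and $K^p(1)$ is not. If $\sigma=\gamma^q_{W_T}$, then $Q=W_T$ by Lemma 5.1. The ray then starts with a letter of $T$, contrary to the choice of $y_n$. So $\varepsilon=0$ on $I$.

Now let $q\in I$, choose $p>q$ in $I$, and take $\epsilon$ from Theorem A.1. We have just shown that the pairs with $\tau_p\ge\epsilon$ are at bounded $\hat d$-distance. So the metric $\rho$ of Theorem A.1 is at least a constant times $\hat d$, and that theorem gives the upper bound at $q$. ∎

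## 6. The word-hyperbolic case

We keep $I$ and $\mathcal Q$ from section 5. Choose a positive integer $\delta$ such that geodesic triangles are $\delta$-slim. Write $N_r$ for the closed $r$-neighbourhood.

### 6.1. Transition vertices

For each $r$, the sets $N_r(Q)\cap N_r(Q')$ with $Q\ne Q'$ in $\mathcal Q$ have uniformly bounded diameter. Indeed, up to translation only finitely many of them are non-empty. If one were infinite, then for some fixed $g$ we would have $xg\in Q'$ for infinitely many $x\in Q$. The stabilisers of $Q$ and $Q'$ would then have infinite intersection, contrary to Lemma 5.1. In particular, distinct members of $\mathcal Q$ have disjoint limit sets.

Fix an integer $L$ exceeding this bound for $r=2\delta$. A vertex $z$ of a geodesic is *deep* if it is at distance at least $L$ from both endpoints, and the subsegment of radius $L$ about $z$ lies in some $N_{2\delta}(Q)$. Otherwise $z$ is a *transition vertex*. This notion and the next lemma come from the theory of relative hyperbolicity [Hr, Si]. We record two facts.

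**(F1)** A segment consisting of deep vertices lies in a single $N_{2\delta}(Q)$. This follows from the choice of $L$.

**(F2)** If $u,v\in N_r(Q)$, then the vertices of a geodesic $[u,v]$ at distance more than $r+2\delta$ from both $u$ and $v$ lie in $N_{2\delta}(Q)$. This holds because $Q$ is convex and quadrilaterals are $2\delta$-slim.

**Lemma 6.1.** *There is $D$ such that every transition vertex on a side of a geodesic triangle is within $D$ of a transition vertex on another side.*

*Proof.* Let $z$ lie on the side $[x,y]$ of a triangle $xyw$. Suppose that the other sides have no transition vertex within $D$ of $z$, where $D$ is large. In particular, $x,y,w$ are at distance more than $D$ from $z$.

Let $u,v\in[x,y]$ be the two vertices at distance $L+5\delta+1$ from $z$. Let $u',v'$ be vertices of the other sides within $\delta$ of them. We claim that $u'$ and $v'$ lie in a common $N_{2\delta}(Q)$.

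If they lie on the same side, this is (F1). Otherwise, by (F1), the initial segments of length $\lfloor D/2\rfloor$ of $[u',w]$ and $[v',w]$ lie in $N_{2\delta}(Q)$ and $N_{2\delta}(Q')$ for some $Q,Q'$. These two geodesics remain within a distance of each other that does not depend on $D$. So $Q=Q'$ if $D$ is large.

Thus $u,v\in N_{3\delta}(Q)$, and $z$ is deep by (F2). ∎

Let $\psi(u,v)$ be the least $|z|$ over transition vertices $z$ of geodesics from $u$ to $v$. Lemma 6.1 gives
$$\psi(u,v)\ge\min\{\psi(u,w),\psi(w,v)\}-D. \tag{6.1}$$

### 6.2. Open paths pass near transition vertices

**Lemma 6.2.** *For $q\in I$ and $\epsilon>0$ there is $R$ with the following property. If $z$ is a transition vertex of a geodesic from $u$ to $v$, then the probability that a $q$-open path from $u$ to $v$ avoids $N_R(z)$ is less than $\epsilon$.*

*Proof.* Otherwise we may take $z=1$ and pairs $u_n,v_n$ such that the event $E_n$, that they are joined by an open path avoiding $B_n$, has probability at least $\epsilon$.

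By Theorem 1.2, $\hat d(u_n,v_n)$ is bounded. By (C3) and Theorem 1.2 again, $\tau_q(1,u_n)$ and $\tau_q(1,v_n)$ are bounded below. Pass to a subsequence along which the geodesics converge to a bi-infinite geodesic, and
$$K^q(u_n)\to\theta_1\alpha,\qquad K^q(v_n)\to\theta_2\beta,\qquad\theta_1,\theta_2>0 .$$

For fixed $k$ and large $n$, the event $E_n$ is independent of $\mathcal H_k$. So
$$\mathbb P(\alpha=\beta\mid\mathcal H_k)\ge\epsilon\,\mathbb P(u_n\in\alpha\mid\mathcal H_k)\,\mathbb P(v_n\in\beta\mid\mathcal H_k)\longrightarrow\epsilon\theta_1\theta_2 .$$
Letting $k\to\infty$ shows that $\alpha=\beta$ a.s.

By Proposition 5.2 and Lemma 5.1, both tails of the limit geodesic lie in the same $Q$. By convexity the whole geodesic lies in $Q$. So $1$ is deep for large $n$, a contradiction. ∎

**Proposition 6.3.** *Let $q\in I$. A.s., for every $i$ there is $R$ such that any two vertices $u,v$ joined by a $q$-open path outside $B_R$ satisfy $\psi(u,v)>i$.*

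*Proof.* Let $G_j$ be the subgraph induced on $\{v:|v|\ge j\}$. Take $p>q$ in $I$, the constant $\epsilon$ of Theorem A.1, and the radius $R_0$ given by Lemma 6.2 for $p$ and $\epsilon$. Let $\rho_j$ be the metric of Theorem A.1 for the graph $G_j$.

If $\rho_j(u,v)\le1$, then $\psi(u,v)\ge j-R_0$ by Lemma 6.2. By (6.1) and induction, $\rho_j(u,v)\le2^k$ implies $\psi(u,v)\ge j-R_0-Dk$. So $\psi(u,v)\le j/2$ forces $\rho_j(u,v)\ge c\,2^{j/(2D)}$.

Let $A_j$ be the event that some $u,v\in B_{2j}$ with $\psi(u,v)\le j/2$ are joined by a $q$-open path in $G_j$. Theorem A.1 gives
$$\mathbb P(A_j)\le C|B_{2j}|^2\exp\big(-c'\,2^{j/(2D)}\big).$$
This is summable. So a.s. there is $R$ such that no $A_j$ with $j\ge R$ occurs. Enlarge $R$ so that $i+2D(k+1)\le2^{k-1}R$ for all $k\ge0$.

Suppose that an open path in $G_R$ has endpoints with $\psi\le i$. We show by induction on $k$ that it has a subpath in $G_{2^kR}$ whose endpoints $u,v$ satisfy $\psi(u,v)\le i+2Dk$. Since the path is finite, this is a contradiction.

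Put $j=2^kR$. If the current subpath misses $B_{2j}$, keep it. Otherwise let $u'$ and $v'$ be its first and last vertices in $B_{2j}$. By (6.1), one of the pairs $(u,u')$, $(u',v')$, $(v',v)$ has
$$\psi\le i+2D(k+1)\le j/2 .$$
It is not the middle pair, because $A_j$ fails. Say it is $(u,u')$. Then $u\ne u'$, since $\psi(u,u)=|u|\ge j$. So the subpath from $u$ to $u'$ lies in $G_{2j}$, as required. ∎

### 6.3. Proof of Theorem 1.4

Let $p\in I$ and $Q\in\mathcal Q$. Let $\gamma_{Q,R}$ be the value of $\gamma_Q^p$ after all edges meeting $B_R$ have been closed. The law of the modified configuration is absolutely continuous with respect to the original law. So, by Lemma 4.4(3), $\gamma_{Q,R}$ a.s. contains infinitely many points of any prescribed infinite subset of $Q$. By monotonicity, the sets $\gamma_{Q,R}$ form an end of $\gamma_Q^p$. Its boundary contains the limit set of $Q$.

*Part (2).* Suppose that the boundary of an end $(K_R)$ contains two distinct points $\xi,\eta$. Choose $u_R,v_R\in K_R$ tending to $\xi$ and $\eta$. Along a subsequence, geodesics between them converge to a geodesic from $\xi$ to $\eta$.

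By Proposition 6.3, $\psi(u_R,v_R)\to\infty$, so all vertices of the limit geodesic are deep. By (F1), $\xi$ and $\eta$ lie in the limit set of one member of $\mathcal Q$. These limit sets are disjoint, so the whole boundary lies in it. In particular, the end constructed above has exactly the limit set of $Q$ as its boundary.

*Part (1).* Suppose that, for some $T\in\mathcal T$ and finite $F\subset W_T$, the graph $W_T\setminus F$ has two infinite components. For every $R$, the cluster $\gamma_{W_T,R}$ meets both, and so contains an open path outside $B_R$ from a vertex $a$ of one to the other. By (C2), some vertex $w$ of this path has $f:=\pi(w)\in F$.

Again by (C2), there is a geodesic that runs from $a$ to $f$ inside $W_T$, and then to $w$, moving away from $W_T$ at unit speed. Suppose that all its vertices within $L+2\delta+1$ of $f$ were deep. By (F1) they would lie in a single $N_{2\delta}(Q)$. The part before $f$ forces $Q=W_T$, and the part after $f$ rules this out.

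So $\psi(a,w)$ is bounded independently of $R$, contradicting Proposition 6.3.

*The thresholds.* If $p<\min p_T$, then $\mathcal T_p$ is empty. So $\tau_p$ decays exponentially and all ends have one-point boundaries. If $p>p_T$ for some $T$, then $\tau_p$ does not tend to $0$. The construction at the start of this proof needs only that $T$ is active, and it gives an end with at least two boundary points. ∎

## 7. Simplices and the dodecahedron

*Proof of Theorem 1.5.* In both cases $W$ is word-hyperbolic. By Theorem 1.4, it suffices to show that $\mathcal T_p$ is empty or equal to $\{S\}$ for every regular $p$. For a compact simplex this is immediate, since $W_T$ is finite for $T\ne S$.

For the dodecahedron, identify $S$ with the vertices of the icosahedral graph. Adjacent generators commute, and non-adjacent ones generate an infinite group. The link of every vertex is an induced pentagon. Almost malnormality gives two rules:

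(a) a common neighbour of two non-adjacent elements of $T\in\mathcal T_p$ belongs to $T$;

(b) two members of $\mathcal T_p$ sharing a non-adjacent pair are equal.

Let $T\in\mathcal T_p$. A chordal graph is either complete or separated by a (possibly empty) clique. If $T$ were chordal, $W_T$ would therefore be finite or split over a finite group. Since $W_T$ is one-ended, $T$ contains an induced cycle of length at least $4$. Let $a,b,c,d$ be consecutive vertices on it.

There is a vertex $b'$ adjacent to $a,b,c$, and a vertex $c'$ adjacent to $b,c,d$. Both belong to $T$ by (a). If $b'=c'$, then $a,b,c,d$ are consecutive in the link of $b'$. If $b'\ne c'$, then $b',b,c',d$ are consecutive in the link of $c$.

In either case $T$ contains four consecutive vertices of the link of some vertex $v$. By (a), it contains the whole link and $v$ itself, that is, the star of $v$.

The symmetries of the icosahedron act on $G$ and preserve $\mathcal T_p$. So every star lies in a member of $\mathcal T_p$. The stars of two adjacent vertices share their two common neighbours, which are non-adjacent. By (b), one member contains all the stars, and so it is $S$. ∎

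## 8. Remarks on the scope of the results

Intermediate phases do occur. Take the right-angled prism in $\mathbb H^3$ over a pentagon, infinite in both directions, and add one face disjoint from the others. Its group is $W_T*\mathbb Z/2$, where $W_T$ is the pentagon group. Here $p_T<1$ by [BaB], whereas $p_u=1$. This is the free-product mechanism of [LS].

We do not know whether $\min p_T<p_u$ for some *compact* polyhedron. Theorem 1.4 reduces this question to comparing finitely many thresholds.

The standard generating set is essential to our proof, because Proposition 4.5 needs walls. We have not treated site percolation, nor the finitely many non-regular values of $p$.

## Appendix A. Estimate for $\tau_p$ in terms of well-connected pairs

We adapt Menshikov's argument ([Me]; see [Gr, §5.2]) from one-arm events to connections between two points.

**Theorem A.1.** *For $0<q<p<1$ there are $\epsilon,c,C>0$ with the following property. Let $\Gamma$ be any locally finite graph, with connection probabilities $\tau$. Let $\rho$ be the graph distance obtained after adding an edge between every pair with $\tau_p\ge\epsilon$. Then*
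$$\tau_q(x,y)\le Ce^{-c\rho(x,y)} .$$

*Proof.* Put
$$g_r(n)=\sup\{\tau_r(u,v):\rho(u,v)\ge n\},\qquad\Sigma_r(n)=\sum_{k=0}^ng_r(k)^{1/2},$$
with $\sup\emptyset=0$. We first prove that
$$g_r(n)\le\exp\Big(1-\frac{(r'-r)\,n}{4\Sigma_{r'}(n)}\Big)\qquad(r<r'\le p). \tag{A.1}$$

*Step 1: counting pivotal edges.* Fix $x,y$ with $\rho(x,y)\ge n$, and work in a finite connected subgraph containing them. Let $\nu$ be percolation at a parameter $r$, conditioned on $x\leftrightarrow y$. List the pivotal edges in order from $x$ as $(v_1,u_1),\dots,(v_N,u_N)$, and put $u_0=x$, $v_{N+1}=y$. By Menger's theorem, $u_i$ and $v_{i+1}$ are equal or are joined by two edge-disjoint open paths.

Define a filtration as follows. The field $\mathcal F_0$ is trivial. On $\{N\ge i\}$, the field $\mathcal F_i$ records the $i$-th pivotal edge and the cluster $X_i$ of $x$ when that edge is deleted, with the states of the edges at $X_i$. On $\{N<i\}$ it records everything. Put $X_0=\emptyset$. Given $\mathcal F_i$, on $\{N\ge i\}$, the configuration off $X_i$ is percolation conditioned on $u_i\leftrightarrow y$.

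For an oriented edge $e=(v,u)$ we claim that, on $\{N\ge i\}$,
$$\nu(e\text{ is the next pivotal edge}\mid\mathcal F_i)\le\tau_r(u_i,v)\ \nu(e\text{ is a later pivotal edge}\mid\mathcal F_i). \tag{A.2}$$
Here "later" includes "next". To see this, take unconditioned percolation off $X_i$, and reveal the state of $e$ and the cluster of $y$ with $e$ deleted. Both events impose the same conditions on what has been revealed. In the remaining graph, the event on the right asks for one open path from $u_i$ to $v$, and the event on the left asks for two edge-disjoint ones. So (A.2) is the BK inequality. In the same way, $\nu(N=i\mid\mathcal F_i)\le\tau_r(u_i,y)$.

Let $b(v)=\rho(x,v)$, fix $t\in\{1,\dots,n\}$, and put
$$\varphi(v)=g_r(|b(v)-t|)^{1/2},\qquad Y=\sum_{i=0}^N\varphi(u_i),\qquad Y'=\sum_{i=1}^{N+1}\varphi(v_i).$$
Let $M_i=\mathbb E_\nu[Y'\mid\mathcal F_i]$ and $A_i=\{N\ge i,\ b(u_i)\le t\le b(v_{i+1})\}$. Some $A_i$ always occurs.

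If $b(u)\le t\le b(v)$, then $\rho(u,v)\ge|b(u)-t|+|b(v)-t|$, so $\tau_r(u,v)\le\varphi(u)\varphi(v)$. Hence (A.2) gives
$$\nu(A_i\mid\mathcal F_i)\le\mathbf 1(N\ge i)\,\varphi(u_i)M_i .$$
By Doob's maximal inequality,
$$1\le\nu\big(\max_iM_i>1\big)+\sum_i\nu(A_i,\ M_i\le1)\le\mathbb E_\nu Y'+\mathbb E_\nu Y .$$
Summing over $t$ gives $n\le4(\mathbb E_\nu N+1)\Sigma_r(n)$.

By Russo's formula, the logarithmic derivative of the connection probability is $\mathbb E_\nu N/r\ge\mathbb E_\nu N$. Integrating from $r$ to $r'$ and exhausting $\Gamma$ by finite subgraphs proves (A.1).

*Step 2: iteration.* Put $\eta_0=\sqrt\epsilon$, $n_0=2$, $r_0=p$, and
$$\eta_{k+1}=\eta_k^2,\qquad n_{k+1}=\lceil n_k/\eta_k\rceil,\qquad r_{k+1}=r_k-\sqrt{\eta_k}.$$
Choose $\epsilon\le1/16$ so small that $\sum_k\sqrt{\eta_k}\le(p-q)/3$, and that $\exp(1-1/(12\sqrt\eta))\le\eta^4$ for all $\eta\le\eta_0$.

We have $g_{r_0}(n_0)\le\eta_0^2$ by the definition of $\rho$. If $g_{r_k}(n_k)\le\eta_k^2$, then $\Sigma_{r_k}(n_{k+1})\le3\eta_kn_{k+1}$, and (A.1) gives $g_{r_{k+1}}(n_{k+1})\le\eta_{k+1}^2$. So this bound holds for all $k$. Also
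$$n_{k+1}\le2^{k+2}\eta_0\eta_k^{-2}\le\eta_k^{-3}.$$
Therefore, at $r=p-(p-q)/3$, we have $g_r(n)^{1/2}\le n^{-1/3}$ for $n\ge2$, and $\Sigma_r(n)=O(n^{2/3})$.

One application of (A.1) gives stretched exponential decay of $g$ at $p-2(p-q)/3$, so $\Sigma$ is bounded there. A second application gives exponential decay at $q$. All constants depend only on $p$ and $q$. ∎
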